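\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defis}[theorem]{Definitions}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\g}{\gamma}

\title{An Elementary Proof of the Finiteness Theorems\\ for Gromov-Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Besson, Courtois, Gallot and Sambusetti bounded, in terms of $\delta$ and $H$, the number of non-cyclic torsion-free $\delta$-hyperbolic marked groups of entropy at most $H$. Their proof depends on the Breuillard--Green--Tao structure theorem for approximate groups. In this article we give a short counting proof of their theorem, and of its version for cocompact actions on hyperbolic spaces. It uses only textbook facts and gives explicit bounds. The main step is to count short loops in the Schreier graph of a malnormal subgroup.
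\end{abstract}

\tableofcontents

\section{Introduction and definitions}

Since Cheeger's work \cite{Ch}, the usual first step towards a finiteness theorem in Riemannian geometry has been to rule out collapsing. In negative curvature this is done by the Margulis lemma. G.~Besson, G.~Courtois, S.~Gallot and A.~Sambusetti showed in \cite{Fin} that, for torsion-free groups, finiteness survives when the two curvature bounds are replaced by Gromov-hyperbolicity and a bound on the entropy. We keep their conventions.

\begin{defis}
A proper geodesic space $(X,d)$ is \emph{$\delta$-hyperbolic} if, in each geodesic triangle, any two points with the same image in the comparison tripod are at distance at most $\delta$.

For an isometric action of a group $\Gamma$ on $X$ and a point $x\in X$, put $\Sigma_R(x):=\{\g\in\Gamma: d(x,\g x)\le R\}$. The action is \emph{proper} if all these sets are finite. If it is also cocompact, the \emph{entropy} of $X$ is
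$$\Ent(X,d):=\liminf_{R\to+\infty}\frac1R\ln\#\Sigma_R(x),$$
which is independent of $x$. Given $\delta,H,D>0$, a \emph{$(\delta,H,D)$-action} is a proper isometric action on a $\delta$-hyperbolic space with $\diam(\Gamma\backslash X)\le D$ and $\Ent(X,d)\le H$.
\end{defis}

A \emph{marked group} $(\Gamma,S)$ is a group with a finite symmetric generating set. Its hyperbolicity constant and its entropy are those of its Cayley graph. Two marked groups are \emph{isometric} if some group isomorphism carries the first generating set onto the second. All our bounds are expressed by means of the constants
\begin{equation}\label{constants}
K:=\big\lceil 8\,e^{48H(\delta+D)}\big\rceil,\qquad L:=K^{6K^3},\qquad N(\delta,H,D):=L^L .
\end{equation}

The following two statements are Theorems 1.4 and 1.6 of \cite{Fin}, with explicit bounds.

\begin{theorem}\label{marked}
Let $\delta,H>0$ and $N:=N(\delta,H,1)$. Up to isometry, there are at most $2^{N^3+N}$ non-cyclic torsion-free $\delta$-hyperbolic marked groups of entropy at most $H$.
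\end{theorem}

\begin{theorem}\label{actions}
Let $\delta,H,D>0$ and $N:=N(\delta,H,D)$. Up to isomorphism, at most $2^{N^3}+2$ torsion-free groups admit a $(\delta,H,D)$-action.
\end{theorem}

Hyperbolicity provides presentations with short relations, so the difficulty is to bound the number of generators (compare \cite{Fin}, Proposition 1.5).

\begin{prop}\label{generators}
For every $(\delta,H,D)$-action of a non-cyclic torsion-free group and every $x\in X$, one has $\#\Sigma_{10(\delta+D)}(x)\le N(\delta,H,D)$.
\end{prop}

Inequalities between the size of a generating set and its entropy were obtained by Arzhantseva and Lysenok \cite{AL}, Cerocchi and Sambusetti \cite{CS}, and Delzant and Steenbock \cite{DS}; see also Zuddas \cite{Zu} for small entropy. The constants in \cite{AL,CS,DS} depend on the group or on acylindricity parameters, which are not among the present data.

The proof of Proposition \ref{generators} in \cite{Fin} starts from the Bishop--Gromov inequality of \cite{Mar}, Theorem 5.1, and applies the structure theorem of Breuillard, Green and Tao \cite{BGT} twice. The first application, together with a study of the axes of hyperbolic isometries, bounds the asymptotic displacements from below. The second covers the generating set by boundedly many cosets of a cyclic subgroup. The proof in \cite{BGT} goes through ultraproducts and the methods of Hilbert's fifth problem, and it gives no value for the number of cosets.

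We replace the structure theorem and the displacement bound by the next statement, which is proved from scratch in less than a page. Recall that a subgroup $C$ of $\Gamma$ is \emph{malnormal} if $C\cap\g^{-1}C\g=\{1\}$ for every $\g\notin C$.

\begin{theorem}\label{approximate}
Let $\Gamma$ be a group in which every non-trivial element lies in a malnormal subgroup of infinite index. Let $A$ be a finite symmetric generating set containing $1$, and let $K\ge1$ be an integer. If $A^2\subset FA$ for some $F\subset\Gamma$ with $\#F\le K$, then $\#A\le L^L$, where $L=K^{6K^3}$.
\end{theorem}

The idea is as follows. If $A$ were very large, the pigeonhole principle would give an element $g\neq1$ whose conjugates by all elements of a large ball stay in $A^4$. The corresponding conjugates of a malnormal subgroup containing $g$ meet only at $1$. Counting their elements, one finds more than $A^4$ can hold.

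In Section \ref{sec:balls}, one lemma on thin triangles yields both the short relations and the covering hypothesis of Theorem \ref{approximate}. That theorem is proved in Section \ref{sec:generators}, and the finiteness results are deduced in Section \ref{sec:finiteness}. The only outside results used are three textbook facts, stated in the Appendix. The displacement bound of \cite{Fin} (Theorem 1.7 there, which allows torsion) is neither used nor reproved.

Several ingredients come from earlier work. The reduction to counting generators, and the use of maximal cyclic subgroups, are those of \cite{Fin}. Lemma \ref{halfball} and Proposition \ref{presentation} are a form of Rips's argument (see \cite{BH}, Section III.$\Gamma$.3). That bounded entropy implies doubling was discovered in \cite{Mar}, also by estimating intersections of balls; we give a short proof of the version we need. Corollary \ref{covering} is the usual packing argument, known in additive combinatorics as Ruzsa's covering lemma. Counting the elements in the conjugates of a malnormal subgroup goes back to the theory of Frobenius groups, and conjugates of tori are counted in a similar spirit in the work on approximate subgroups of linear groups \cite{He,BGT2,PS}. The pigeonhole step imitates the classical proof that a subgroup of finite index contains a normal subgroup of finite index. The step for which we know no earlier source is Lemma \ref{escape}.

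\begin{notation}
For subsets $A,B$ of a group, $AB$ is the set of products $ab$ with $a\in A$ and $b\in B$, and $A^n$ is the set of products of $n$ elements of $A$. Once a $(\delta,H,D)$-action and a point $x$ are fixed, we write
$$\rho:=\delta+D,\qquad |\g|:=d(x,\g x),\qquad \Sigma_R:=\Sigma_R(x),\qquad \beta(R):=\#\Sigma_R .$$
The sets $\Sigma_R$ are symmetric, contain $1$ and satisfy $\Sigma_R\Sigma_{R'}\subset\Sigma_{R+R'}$.
\end{notation}

\section{Bounding the relations and the growth of balls}\label{sec:balls}

\emph{In this section we fix a $(\delta,H,D)$-action of a group $\Gamma$ on $(X,d)$ and a point $x\in X$, and we put $A:=\Sigma_{10\rho}$. The group may have torsion.}

\subsection{A lemma on thin triangles}

Consider the points of a ball which are no farther from $x$ than its centre is. They lie in a ball of about half the radius:

\begin{lemma}\label{halfball}
For every $t>0$ and $\g\in\Gamma$ there is $p\in\Gamma$ such that $|p|\le\max(|\g|-t,0)+D$ and
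$$\{\g'\in\g\Sigma_{2t} : |\g'|\le|\g|\}\subset p\,\Sigma_{t+\rho}.$$
\end{lemma}

\begin{proof}
If $|\g|\le t$, take $p=1$. Otherwise, put $y:=\g x$ and let $u$ be the point at distance $t$ from $y$ on a geodesic $[x,y]$. As the action is proper and $\diam(\Gamma\backslash X)\le D$, there is $p\in\Gamma$ with $d(px,u)\le D$. Then $|p|\le|\g|-t+D$.

Let $\g'$ belong to the left-hand set, put $z:=\g'x$, and complete $[x,y]$ to a geodesic triangle $[x,y,z]$. The point $u$ has the same image in the tripod as a point $u'$ of one of the two other sides, and $d(u,u')\le\delta$.
\begin{itemize}
\item If $u'\in[y,z]$, then $d(y,u')=t$, so $d(u',z)=d(y,z)-t\le t$.
\item If $u'\in[x,z]$, then $d(x,u')=|\g|-t$, so $d(u',z)=|\g'|-|\g|+t\le t$.
\end{itemize}
In both cases $d(px,z)\le D+\delta+t$.
\end{proof}

\subsection{Relations of length three}

\begin{prop}\label{presentation}
The set $A$ generates $\Gamma$. Moreover, $\Gamma$ is presented by generators $[a]$, for $a\in A$, and the relations $[a][b]=[ab]$, for all $a,b\in A$ such that $ab\in A$.
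\end{prop}

\begin{proof}
If $\g\notin A$, Lemma \ref{halfball} with $t=5\rho$ gives $p\in\Gamma$ such that
\begin{equation}\label{push}
|p|\le|\g|-4\rho,\qquad p^{-1}\g'\in A\ \text{ for every }\g'\in\g A\text{ with }|\g'|\le|\g| .
\end{equation}
In particular $\g\in pA$. By iteration, $A$ generates $\Gamma$.

Let $\widehat\Gamma$ be the group defined by the presentation, and let $w$ lie in the kernel of the natural map $\widehat\Gamma\to\Gamma$. Since $[1]=1$ and $[a]^{-1}=[a^{-1}]$, we may write
$$w=[\g_0^{-1}\g_1]\,[\g_1^{-1}\g_2]\cdots[\g_{k-1}^{-1}\g_k],\qquad \g_i\in\Gamma,\quad \g_{i-1}^{-1}\g_i\in A,\quad\g_0=\g_k=1 .$$
Choose $i$ with $|\g_i|$ maximal. If $\g_i\notin A$, then $0<i<k$, and \eqref{push} applied to $\g_i$ gives $p$ such that $p^{-1}\g_{i-1}$, $p^{-1}\g_i$ and $p^{-1}\g_{i+1}$ belong to $A$. Hence
$$[\g_{i-1}^{-1}\g_i][\g_i^{-1}\g_{i+1}]=[\g_{i-1}^{-1}p][p^{-1}\g_i][\g_i^{-1}\g_{i+1}]=[\g_{i-1}^{-1}p][p^{-1}\g_{i+1}] .$$
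Replacing $\g_i$ by $p$ thus preserves $w$ and lowers $\sum_j|\g_j|$ by at least $4\rho$. After finitely many such steps all the $\g_j$ lie in $A$. Then $[\g_{j-1}^{-1}\g_j]=[\g_{j-1}]^{-1}[\g_j]$ for every $j$, and so $w=1$.
\end{proof}

\subsection{A doubling inequality}

\begin{prop}\label{doubling}
For every $t>0$ one has $\beta(2t)\le 2\,e^{2Ht}\,\beta(t+\rho)$.
\end{prop}

\begin{proof}
Given $R\ge0$, count the ordered pairs $(\g,\g')$ of elements of $\Sigma_{R+2t}$ with $d(\g x,\g'x)\le2t$. They include all pairs with $\g\in\Sigma_R$ and $\g'\in\g\Sigma_{2t}$. By symmetry, at least half of the counted pairs satisfy $|\g'|\le|\g|$. By Lemma \ref{halfball}, each $\g$ has at most $\beta(t+\rho)$ such partners $\g'$. Therefore
$$\beta(R)\,\beta(2t)\le 2\,\beta(R+2t)\,\beta(t+\rho).$$
With $q:=\beta(2t)/\big(2\beta(t+\rho)\big)$, this reads $\beta(R+2t)\ge q\,\beta(R)$. Hence $\beta(R)\ge q^{\lfloor R/(2t)\rfloor}$ for every $R\ge0$, and so $H\ge(\ln q)/(2t)$.
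\end{proof}

\begin{corollary}\label{covering}
There is $F\subset\Gamma$ such that $A^2\subset FA$ and $\#F\le 8\,e^{48H\rho}$.
\end{corollary}

\begin{proof}
Let $F\subset\Sigma_{20\rho}$ be maximal such that the sets $f\Sigma_{5\rho}$, $f\in F$, are pairwise disjoint. By maximality, $A^2\subset\Sigma_{20\rho}\subset F\,\Sigma_{5\rho}\Sigma_{5\rho}\subset FA$. These disjoint sets lie in $\Sigma_{25\rho}$, so Proposition \ref{doubling}, applied with $t=13\rho$, $7\rho$ and $4\rho$, gives
\[
\#F\cdot\beta(5\rho)\le\beta(26\rho)\le2e^{26H\rho}\beta(14\rho)\le4e^{40H\rho}\beta(8\rho)\le8e^{48H\rho}\beta(5\rho).\qedhere
\]
\end{proof}

\section{Bounding the number of generators}\label{sec:generators}

\emph{This section contains the proof of Theorem \ref{approximate} and is independent of the previous one. Here $\Gamma$, $A$, $F$ and $K$ are as in that theorem, and $n:=6K^3$.}

\medskip
From $A^2\subset FA$ we get, by induction,
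\begin{equation}\label{powers}
A^{j+1}\subset F^jA\quad\text{for every }j\ge1,\qquad\text{and in particular}\quad\#A^4\le K^3\,\#A .
\end{equation}

\subsection{Counting loops in a Schreier graph}

\begin{lemma}\label{escape}
If $g\in\Gamma$ satisfies $\g^{-1}g\g\in A^4$ for every $\g\in A^{n-1}$, then $g=1$.
\end{lemma}

\begin{proof}
Suppose that $g\ne1$, and let $C$ be a malnormal subgroup of infinite index containing $g$. The group $\Gamma$ acts on the right on the set $V$ of cosets $C\g$. For $w\in V$, put
$$m(w):=\#\{h\in A^4\setminus\{1\} : wh=w\}.$$
The stabilizer of $C\g$ is $\g^{-1}C\g$. By malnormality, a non-trivial element therefore fixes at most one point of $V$, and \eqref{powers} gives
\begin{equation}\label{total}
\sum_{w\in V}m(w)\le\#A^4-1<K^3\,\#A .
\end{equation}

Join each $w\in V$ to the points $wa$, $a\in A$. The resulting Schreier graph is connected, locally finite and infinite. We may thus choose, for $0\le i<2K^3$, a vertex $v_i$ at distance exactly $3i$ from the vertex $C$. The unit balls $v_iA$ are pairwise disjoint. Every vertex $w$ of one of these balls is at distance at most $n-2$ from $C$, so $w=C\g$ for some $\g\in A^{n-1}$. It is then fixed by $\g^{-1}g\g\in A^4\setminus\{1\}$, whence $m(w)\ge1$.

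Now fix $i$ and consider the map $a\mapsto v_ia$ from $A$ onto $v_iA$. If $v_ia=v_ib=w$, then $a^{-1}b$ lies in $A^2\subset A^4$ and fixes $w$. Keeping $a$ fixed and letting $b$ vary, we see that the fibre over $w$ has at most $1+m(w)\le2m(w)$ elements. Consequently
$$\sum_{w\in v_iA}m(w)\ge\frac12\,\#A .$$
Adding these $2K^3$ inequalities contradicts \eqref{total}.
\end{proof}

\subsection{The pigeonhole argument}

\begin{proof}[End of the proof of Theorem \ref{approximate}]
Put $T:=F^n$ and $T':=T\cap A^n$. Then $\#T\le K^n=L$, and $A^{n+1}\subset TA$ by \eqref{powers}. Moreover $A^{n-1}\subset T'A$: if $\g\in A^{n-1}$ is written $\tau c$ with $\tau\in T$ and $c\in A$, then $\tau=\g c^{-1}\in A^n$.

For $a\in A$ and $\tau\in T'$ we have $a\tau\in A^{n+1}$, so we can choose $\varphi_a(\tau)\in T$ with $a\tau\in\varphi_a(\tau)A$. This assigns to each $a\in A$ a map $\varphi_a:T'\to T$.

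Suppose that $\varphi_a=\varphi_b$, and put $g:=b^{-1}a$. For every $\tau\in T'$, the elements $a\tau$ and $b\tau$ lie in the same left translate of $A$, so
$$\tau^{-1}g\tau=(b\tau)^{-1}(a\tau)\in A^2 .$$
Hence $\g^{-1}g\g\in A^4$ for every $\g\in T'A$, and in particular for every $\g\in A^{n-1}$. By Lemma \ref{escape}, $a=b$. Thus $a\mapsto\varphi_a$ is injective, and $\#A\le(\#T)^{\#T'}\le L^L$.
\end{proof}

\section{Finiteness results}\label{sec:finiteness}

\emph{It remains to combine the two previous sections and to count multiplication tables.}

\begin{proof}[Proof of Proposition \ref{generators}]
The set $A=\Sigma_{10(\delta+D)}(x)$ is finite, symmetric and contains $1$. It generates $\Gamma$ by Proposition \ref{presentation}. By Corollary \ref{covering}, $A^2\subset FA$ with $\#F\le K$, where $K$ is given by \eqref{constants}. By Lemma \ref{centralizers}, the centralizer of each non-trivial element is malnormal and of infinite index. Theorem \ref{approximate} now gives $\#A\le N(\delta,H,D)$.
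\end{proof}

\begin{proof}[Proof of Theorem \ref{actions}]
There are two torsion-free cyclic groups, $\{1\}$ and $\Z$. For any other group $\Gamma$ of the statement, choose a $(\delta,H,D)$-action and a point $x$, and list the elements of $\Sigma_{10(\delta+D)}(x)$ as $a_1,\dots,a_k$. By Proposition \ref{generators}, $k\le N$. The table
$$\mathcal T:=\{(i,j,l): a_ia_j=a_l\}\subset\{1,\dots,N\}^3$$
determines $k$, since $a_k\cdot1=a_k$. By Proposition \ref{presentation}, it determines $\Gamma$ together with the list $(a_1,\dots,a_k)$, up to isomorphism. There are at most $2^{N^3}$ tables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marked}]
If $(\Gamma,S)$ is as in the statement, the action of $\Gamma$ on its Cayley graph is a $(\delta,H,1)$-action. Take for $x$ the vertex $1$, and define $a_1,\dots,a_k$ and $\mathcal T$ as above. Since $S\subset\Sigma_1(x)\subset\{a_1,\dots,a_k\}$, the marked group is determined up to isometry by $\mathcal T$ and the subset $\{i:a_i\in S\}$ of $\{1,\dots,N\}$. This leaves at most $2^{N^3}\cdot2^N$ possibilities.
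\end{proof}

\begin{remark}
In Proposition \ref{generators}, the assumptions ``non-cyclic'' and ``torsion-free'' serve only to provide malnormal subgroups of infinite index. The counter-examples of \cite{Fin}, Section 6.1, show that Theorem \ref{approximate} needs both properties of these subgroups. Without ``infinite index'' it fails for $\Gamma=\Z$ and $A=\{-k,\dots,k\}$, where $K=2$. Without ``malnormal'' it fails for $\Gamma=\mathbf F_2\times G$ and $A=B\times G$, where $G$ is any finite group, $B$ is the unit ball of the free group $\mathbf F_2$, and $K=\#B^2=17$.
\end{remark}

\section{Appendix: centralizers in torsion-free hyperbolic groups}\label{appendix}

\emph{The lemma below is classical (see for instance \cite{HW}, Examples 7 and 9). For completeness we derive it from three textbook facts.}

\begin{itemize}
\item[(a)] A group acting properly and cocompactly by isometries on a $\delta$-hyperbolic space is a hyperbolic group (\cite{BH}, Proposition I.8.19 and Theorem III.H.1.9).
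\item[(b)] In a hyperbolic group, an element $g$ of infinite order generates a subgroup of finite index in its centralizer $Z(g)$ (\cite{BH}, Corollary III.$\Gamma$.3.10).
\item[(c)] If $C_0$ is a central subgroup of finite index $k$ in a group $C$, then $c\mapsto c^k$ is a homomorphism from $C$ to $C_0$, namely the transfer (\cite{Ro}, 10.1.3).
\end{itemize}

\begin{lemma}\label{centralizers}
Let $\Gamma$ be a non-cyclic torsion-free group admitting a $(\delta,H,D)$-action. For every $g\ne1$, the centralizer $C:=Z(g)$ is infinite cyclic, malnormal and of infinite index.
\end{lemma}

\begin{proof}
The action is cocompact, since the translates of a closed ball of radius $D$ cover $X$. By (a), (b) and (c), some power map $c\mapsto c^k$, $k\ge1$, is a homomorphism from $C$ to $\langle g\rangle$. It is injective because $\Gamma$ is torsion-free. So the centralizer of every non-trivial element is infinite cyclic. If $h\in C\setminus\{1\}$, then $Z(h)$ contains $C$ and is abelian, hence $Z(h)=C$.

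Suppose that $\g\ne1$ and that both $h$ and $\g^{-1}h\g$ lie in $C\setminus\{1\}$. Then $\g^{-1}C\g=Z(\g^{-1}h\g)=C$. The automorphisms of $\Z$ are $\pm\mathrm{id}$, so $\g^2$ commutes with $g$. Thus $\g^2\in C\setminus\{1\}$ and $\g\in Z(\g^2)=C$. This proves that $C$ is malnormal.

Finally, as $\Gamma$ is not cyclic, there is $\g\notin C$. By malnormality the cosets $C\g g^j$, $j\in\Z$, are pairwise distinct, so $C$ has infinite index.
\end{proof}

\end{document}
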